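\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{setspace}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Reals}{\mathbb R}
\newcommand{\Loss}{\mathcal L}
\newcommand{\bstar}{\beta^*}
\newcommand{\bfp}{\beta^{\mathrm{fp}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\title{Underutilizing Manipulable Data: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
\noindent Frankel and Kartik showed that a designer who commits to a linear rule for manipulable data has a unique optimal rule, that its slope is positive and below that of every positive fixed point, and that it underutilizes the data. This note derives their theorem, under their assumptions, from a one-line covariance identity and the formula for the variance of a sum. The proof has no case distinctions. It also extends from quadratic to isoelastic manipulation costs.
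\end{abstract}

\noindent\emph{JEL Classification:} C61; C72; D82

\noindent\emph{Keywords:} Commitment; Gaming; Hidden Convexity

\section{Introduction}

An employer who rewards a test score gives applicants a reason to buy coaching. Some applicants respond more than others, so the reward changes what the score reveals about talent. How much weight should the score receive?

One answer is a \emph{fixed point}: a weight that equals the regression coefficient in the data it induces. The main theorem of \citet[Proposition 2]{FK22} says that a designer who can commit should choose a positive weight below every positive fixed point. The difficulty in proving this is global. The designer's loss is a quartic that can have two local minima, and there can be three positive fixed points.

This note gives a short proof. It rests on an identity that links the designer's loss $\Loss(\beta)$ at weight $\beta$ to the covariance $U(\beta)$ between the data and her allocation error:
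\[
(2-\beta)\,U(\beta)=\Loss(\beta)-\tfrac12\Loss'(\beta).
\]
Fixed points are the zeros of $U$. Raise the weight from zero until the loss stops falling. The identity shows that this happens before $\beta=2$ and that $U$ is positive all the way, so no fixed point has been reached. Positivity of $U$ then makes the stopping point the unique global optimum: the extra loss from any other weight is a variance plus a positive multiple of $U$ at that point.

\paragraph{Related Literature.}
The model and the theorem are those of \citet{FK22}, who build on \citet{PT96}, \citet{FV00}, \citet{BT06}, and \citet{FK19}. Their proof has two parts.\footnote{Result numbers refer to the arXiv version of their paper.} Their Lemma 1 shows that $\Loss'>0$ at fixed points, by decomposing the loss and differentiating a correlation coefficient. Their Lemma A.1 locates the optimum in five steps. It studies the two limits in which the agent's characteristics are perfectly correlated, excludes negative weights by a reflection argument, bounds the minimizers using monotone comparative statics, and counts the roots of a cubic in several parameter regions. From that lemma I take the idea of looking at the first positive stationary point, and the bound $2$. Neither lemma is assumed here, and none of those arguments is needed; both lemmas follow from the proof (Remark \ref{rem:lemmas}).

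I know of no other proof that covers all correlations. \citet{Ball24} obtains related comparisons with many features, assuming that the ability to distort is uncorrelated with quality and with the undistorted features. In the present model that is the case of zero correlation, where the loss is convex.

The second step of the proof is an instance of a classical idea: a Lagrange multiplier can certify global optimality in a quadratic problem with one quadratic constraint. See \citet{More93}, \citet{BTT96}, and \citet{XWS16}. \citet{BTG20} and \citet{Wang22} exploit this kind of hidden convexity to compute commitment solutions in a different least-squares prediction game. No result from that literature is invoked below. What this note adds is the identity above, and the observation that one sign, that of $U$, both excludes fixed points and supplies the certificate.

\section{Model}

\subsection{The Environment}

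An agent has a natural action $\eta$ and a gaming ability $\gamma$. These are real random variables with finite, strictly positive variances and correlation $\rho\in(-1,1)$. Nothing else is assumed about their distribution. A designer announces a policy $(\beta,\beta_0)\in\Reals^2$, which awards the allocation $\beta x+\beta_0$ to action $x$. The agent then takes the action
\begin{equation}\label{eq:action}
x_\beta=\eta+m\beta\gamma,
\end{equation}
where $m>0$ is a constant.

\subsection{The Designer's Problem}\label{sec:problem}

A policy is \emph{optimal} if it minimizes $\E[(\beta x_\beta+\beta_0-\eta)^2]$ over $\Reals^2$. Define the residual and its variance by
\begin{equation}\label{eq:residual}
r_\beta\equiv\eta-\beta x_\beta=(1-\beta)\eta-m\beta^2\gamma,
\qquad
\Loss(\beta)\equiv\Var(r_\beta).
\end{equation}
The objective equals $\Loss(\beta)+(\beta_0-\E[r_\beta])^2$. So a policy is optimal exactly when $\beta$ minimizes the polynomial $\Loss$ and $\beta_0=\E[r_\beta]$.

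\subsection{Preliminaries}\label{sec:prelim}

Because $|\rho|<1$, every nontrivial linear combination of $\eta$ and $\gamma$ has strictly positive variance. Hence $\Var(x_\beta)>0$ and $\Loss(\beta)>0$ for all $\beta$. With primes denoting derivatives in $\beta$,
\begin{equation}\label{eq:deriv}
r'_\beta=-x_\beta-m\beta\gamma,
\qquad
\Loss'(\beta)=2\Cov(r_\beta,r'_\beta).
\end{equation}

Regressing $\eta$ on $x_\beta$ gives the slope $\hat\beta(\beta)\equiv\Cov(\eta,x_\beta)/\Var(x_\beta)$. A policy $(\bfp,\bfp_0)$ is a \emph{fixed point} if it coincides with the regression line it induces, that is, if $\bfp=\hat\beta(\bfp)$ and $\bfp_0=\E[r_{\bfp}]$. A policy \emph{underutilizes} the data if $\hat\beta(\beta)>\beta$. Both notions are captured by
\begin{equation}\label{eq:U}
U(\beta)\equiv\Cov(r_\beta,x_\beta)=\bigl(\hat\beta(\beta)-\beta\bigr)\Var(x_\beta).
\end{equation}
The fixed-point slopes are the zeros of $U$, and underutilization means $U>0$.\footnote{A positive fixed point exists because $U$ is a cubic with $U(0)>0$ and leading coefficient $-m^2\Var(\gamma)$.}

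\section{Analysis}

\subsection{Main Result}

\begin{proposition}[\citealp{FK22}]\label{prop:main}
Exactly one policy $(\bstar,\bstar_0)$ is optimal. Its slope satisfies $0<\bstar<\hat\beta(\bstar)$, and every fixed point with $\bfp>0$ has $\bfp>\bstar$.
\end{proposition}

An example shows why the first- and second-order conditions are not enough to identify the optimum. Let $m=1$, $\Var(\eta)=240$, $\Var(\gamma)=5$, and $\Cov(\eta,\gamma)=-34$. Then $\Loss'(\beta)=4(5\beta-6)(\beta-4)(\beta-5)$, so both $6/5$ and $5$ are local minimizers. The optimum is the first of these.

The proof, in Appendix \ref{app:proofs}, uses the following identity.

\begin{lemma}\label{lem:identity}
For every $\beta\in\Reals$, $\;(2-\beta)\,U(\beta)=\Loss(\beta)-\tfrac12\Loss'(\beta)$.
\end{lemma}

The lemma implies that the data are underutilized at every slope from zero up to and including the first positive stationary point $b$ of the loss. The reason $b$ is globally optimal is as follows. If behavior were frozen, the designer at $b$ would gain from a steeper rule. Since she is in fact indifferent at the margin, additional gaming must hurt her. In other words, her rule already errs in favor of agents with high $\gamma$. Now move from $b$ to any other slope $\beta$. Allocations change by a term linear in $\beta-b$, which is uncorrelated with the existing error, plus $(\beta-b)^2m\gamma$. Whichever way the slope moves, this last term favors the same agents again.

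\subsection{Further Implications}

\begin{remark}\label{rem:lemmas}
At a fixed point of either sign, Lemma \ref{lem:identity} reads $\Loss'(\bfp)=2\Loss(\bfp)>0$. This is Lemma 1 of \citet{FK22}, with the derivative evaluated exactly. Their Lemma A.1 also follows. The proof of Proposition \ref{prop:main} shows that the unique minimizer $\bstar$ lies in $(0,2)$ and is the first nonnegative point at which $\Loss'\ge0$, and \eqref{eq:gap} gives $\Loss''(\bstar)\ge4U(\bstar)/\bstar>0$.
\end{remark}

\begin{remark}
At the optimum, Lemma \ref{lem:identity} measures the extent of underutilization:
\[
\hat\beta(\bstar)-\bstar=\frac{\Loss(\bstar)}{(2-\bstar)\Var(x_{\bstar})}.
\]
\end{remark}

\section{Discussion}

\subsection{Hidden Convexity}

Minimizing $\Loss$ amounts to minimizing the convex quadratic $\Var((1-\beta)\eta-tm\gamma)$ over pairs $(\beta,t)$ with $t=\beta^2$. Adding $\lambda(\beta^2-t)$ to that objective gives a Lagrangian that is convex whenever $\lambda\ge0$. At a stationary point $b>0$ the multiplier is $\lambda=2U(b)/b$. So the multiplier is strictly positive exactly when the data are underutilized, which is why the two halves of the theorem can be proved together.

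\subsection{Isoelastic Manipulation Costs}

The response \eqref{eq:action} arises from a quadratic cost of manipulation. Fix $p>0$ and suppose instead that
\begin{equation}\label{eq:iso}
x_\beta=\eta+m\sign(\beta)|\beta|^p\gamma.
\end{equation}
For $\gamma>0$, this action maximizes the allocation net of the cost $\frac{p}{1+p}(m\gamma)^{-1/p}|x-\eta|^{1+1/p}$. Define optimal policies, $\hat\beta$, and fixed points from $x_\beta$ as before.

\begin{proposition}\label{prop:iso}
For every $p>0$, the conclusions of Proposition \ref{prop:main} hold under \eqref{eq:iso}, and $\bstar<1+1/p$.
\end{proposition}

\section{Conclusion}

The theorem of Frankel and Kartik follows from tracking one covariance, that between the data and the allocation error. It stays positive as the slope rises from zero to the first stationary point of the loss. This rules out a fixed point on that interval, and it rules out any other policy that does as well.

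\appendix
\numberwithin{equation}{section}

\section{Appendix: Proofs}\label{app:proofs}

\subsection{Proof of Proposition \ref{prop:main}}

\underline{Step 1: Underutilization.}
By \eqref{eq:deriv}, $\Loss'(0)=-2\Var(\eta)<0$. By Lemma \ref{lem:identity}, $\Loss'(2)=2\Loss(2)>0$. So $\Loss'$ has a smallest positive zero $b$, and $b<2$. On $[0,b]$ we have $\Loss'\le0<\Loss$, so Lemma \ref{lem:identity} gives $U>0$ on $[0,b]$. By \eqref{eq:U}, $\hat\beta(b)>b$ and no fixed point has its slope in $[0,b]$.

\medskip
\noindent\underline{Step 2: Optimality.}
By \eqref{eq:deriv}, the condition $\Loss'(b)=0$ says that $\Cov(r_b,r'_b)=0$, or equivalently $\Cov(r_b,m\gamma)=-U(b)/b$. Since $r_\beta$ is quadratic in $\beta$,
\[
r_\beta-r_b=(\beta-b)\,r'_b-(\beta-b)^2m\gamma,
\]
and therefore $\Cov(r_b,r_\beta-r_b)=(\beta-b)^2U(b)/b$. Taking the variance of $r_b+(r_\beta-r_b)$ gives, for every real $\beta\ne b$,
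\begin{equation}\label{eq:gap}
\Loss(\beta)=\Loss(b)+\frac{2U(b)}{b}(\beta-b)^2+\Var(r_\beta-r_b)>\Loss(b).
\end{equation}
So $(b,\E[r_b])$ is the unique optimal policy, and Step 1 gives the remaining claims. \qed

\subsection{Proof of Lemma \ref{lem:identity}}

Substituting $m\beta\gamma=x_\beta-\eta$ and then $\eta=r_\beta+\beta x_\beta$ into \eqref{eq:deriv} gives
\[
r'_\beta=\eta-2x_\beta=r_\beta-(2-\beta)x_\beta.
\]
Take the covariance of both sides with $r_\beta$. \qed

\subsection{Proof of Proposition \ref{prop:iso}}

Now $r_\beta\equiv\eta-\beta x_\beta=(1-\beta)\eta-m|\beta|^{1+p}\gamma$. Define $\Loss$ and $U$ as before. Then $\Loss$ is continuously differentiable, $\Loss$ and $\Var(x_\beta)$ are strictly positive, and
\[
r'_\beta=-x_\beta-p(x_\beta-\eta)=p\,r_\beta-(1+p-p\beta)x_\beta.
\]
Taking the covariance with $r_\beta$ gives $(1+p-p\beta)U(\beta)=p\Loss(\beta)-\frac12\Loss'(\beta)$. Step 1 therefore applies with $1+1/p$ in place of $2$. It yields $b\in(0,1+1/p)$ with $\Loss'(b)=0$ and $U>0$ on $[0,b]$.

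In Step 2, $\Cov(r_b,r'_b)=0$ now gives $\Cov(r_b,m\gamma)=-U(b)/(pb^p)$, and
\[
r_\beta-r_b=(\beta-b)\,r'_b-D(\beta)\,m\gamma,
\qquad
D(\beta)\equiv|\beta|^{1+p}-b^{1+p}-(1+p)b^p(\beta-b).
\]
For $\beta\neq b$, strict convexity of $|\beta|^{1+p}$ gives $D(\beta)>0$. Hence $\Loss(\beta)\ge\Loss(b)+2D(\beta)U(b)/(pb^p)>\Loss(b)$, and the conclusions follow as before. \qed

\end{document}
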